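# Well-posedness and the zero surface tension limit for the Stefan problem by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadžić and Shkoller proved that the classical one-phase Stefan problem is locally well-posed in $H^4$, with no loss of derivatives, and that it is the limit of the problem with surface tension $\sigma$ as $\sigma\to0$. We derive both theorems, in their gauge and their energy space, from one contraction whose constants do not depend on $\sigma\ge0$. An exact identity for the difference of two states leads to a heat equation with a dynamic boundary condition, which we solve by the Lax–Milgram lemma. The nonlinear terms need only the product and composition inequalities for Sobolev norms. No regularized problem, high-order energy identity or localization is used.

## 1. Introduction

### 1.1. The problem formulation

A liquid with temperature $p$ fills the strip $\Omega(t)=\{(x,y)\in\mathbb T\times\mathbb R: h(t,x)<y<1\}$, whose lower boundary $\Gamma(t)$ is free. Let $n$ be the outward unit normal to $\Gamma(t)$ and $V$ the velocity of $\Gamma(t)$ in the direction $n$. The curvature is $\kappa=k(h_x)_x$, where $k(s)=s/\sqrt{1+s^2}$. The Stefan problem with surface tension $\sigma\ge0$ is

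$$
p_t=\Delta p\ \text{ in }\Omega(t),\qquad V=-\partial_np,\quad p=\sigma\kappa\ \text{ on }\Gamma(t),\qquad p_y=0\ \text{ on }\{y=1\}. \tag{1.1}
$$

The case $\sigma=0$ is the classical Stefan problem. Our aim is a short proof of Theorems 1.1 and 1.2 of Hadžić and Shkoller [HS].

### 1.2. The reference domain and notation

Let $\Omega=\mathbb T\times(0,1)$, $\Gamma=\{y=0\}$ and $\Gamma_{\rm top}=\{y=1\}$. We write $\|\cdot\|_s$ for the norm of $H^s(\Omega)$ and $|\cdot|_s$ for that of $H^s(\Gamma)$ or $H^s(\Gamma_{\rm top})$. The $L^2$ products on $\Omega$ and on $\Gamma$ are $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$. We set $\nabla^\perp\varphi=(\varphi_y,-\varphi_x)$.

### 1.3. Fixing the domain

Let $Eh$ be the harmonic function in $\Omega$ equal to $h$ on $\Gamma$ and to $0$ on $\Gamma_{\rm top}$. The operator $E$ maps $H^{s-1/2}(\Gamma)$ to $H^s(\Omega)$ for $s\geq0$. As in [HS], put

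$$\psi=Eh,\qquad \Psi=(x,y+\psi),\qquad J=1+\psi_y,\qquad q=p\circ\Psi,\qquad v=-\nabla p\circ\Psi .$$

If $J>0$, then $\Psi$ is a diffeomorphism of $\Omega$ onto $\Omega(t)$. We have $v=-(c,b)$ and $J\,\Delta p\circ\Psi=\operatorname{div}F$, where

$$
b=\frac{q_y}{J},\quad c=q_x-\psi_xb,\quad F=(Jc,\ b-\psi_xc)=\mathcal A\nabla q,\quad 
\mathcal A=\begin{pmatrix}J&-\psi_x\\-\psi_x&(1+\psi_x^2)/J\end{pmatrix}. \tag{1.2}
$$

The matrix $\mathcal A$ is positive definite. For $U=(q,h)$, problem (1.1) becomes $\Phi(U)=0$, with

$$
\begin{aligned}
\Phi_1&=J(q_t-b\psi_t)-\operatorname{div}F&&\text{in }\Omega,\qquad&\Phi_2&=h_t+F_2&&\text{on }\Gamma,\\
\Phi_3&=q-\sigma k(h_x)_x&&\text{on }\Gamma,&\Phi_4&=F_2=q_y/J&&\text{on }\Gamma_{\rm top}.
\end{aligned}\tag{1.3}
$$

### 1.4. The energy, the Taylor sign condition and the compatibility conditions

With time norms taken over $[0,t]$, the energies of [HS] are

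$$
\begin{aligned}
\mathcal E(t)={}&\sum_{i+2j\le4}\|\partial_x^i\partial_t^jv\|^2_{L^2L^2}+\sum_{i+2j\le3}\|\partial_x^i\partial_t^jv\|^2_{C^0L^2}+\sum_{j\le1}|\partial_t^jh_t|^2_{L^2H^{3-2j}}\\
&+\sum_{j\le2}\Big(\|\partial_t^jq\|^2_{C^0H^{4-2j}}+\|\partial_t^jq\|^2_{L^2H^{5-2j}}+|\partial_t^jh|^2_{C^0H^{4-2j}}\Big),
\end{aligned}\tag{1.4}
$$

$$
\mathcal E^\sigma(t)=\mathcal E(t)+\sum_{j\le2}\Big(\sigma|\partial_t^jh|^2_{C^0H^{5-2j}}+\sigma^2|\partial_t^jh|^2_{C^0H^{4-2j}}\Big)+\sigma\sum_{j\le1}|\partial_t^jh_t|^2_{L^2H^{4-2j}}. \tag{1.5}
$$

A *solution on $[0,T]$* is a pair with $\mathcal E^\sigma(T)<\infty$, $J>0$ and $\Phi(U)=0$.

We consider data $U_0=(q_0,h_0)\in H^4(\Omega)\times H^4(\Gamma)$ with $J_0>0$ in $\overline\Omega$. The last condition holds under the standing assumption of [HS] that $|h_0|_4$ is small. Appendix A treats arbitrary graphs.

The equations $\Phi_1=0$, $\Phi_2=0$ and their first time derivatives determine the initial values $q_j,h_j$ of $\partial_t^jq,\partial_t^jh$:

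$$h_1\in H^{5/2}(\Gamma),\qquad q_1\in H^2(\Omega),\qquad h_2\in H^{1/2}(\Gamma),\qquad q_2\in L^2(\Omega).$$

These define $\mathcal E(0)$, which is finite, and $\mathcal E^\sigma(0)$. The *Taylor sign condition* is

$$\partial_yq_0>0\quad\text{on }\Gamma. \tag{1.6}$$

The *compatibility conditions* say that $\Phi_3$, $\Phi_4$ and their first time derivatives vanish at $t=0$:

$$
q_0=\sigma k(h_{0,x})_x,\quad q_1=\sigma\big(k'(h_{0,x})h_{1,x}\big)_x\ \text{ on }\Gamma,\qquad \partial_yq_0=\partial_yq_1=0\ \text{ on }\Gamma_{\rm top}. \tag{1.7}
$$

For $\sigma=0$ the conditions on $\Gamma$ amount to $p_0=0$ and $\Delta p_0=|\nabla p_0|^2$ on $\Gamma(0)$.

### 1.5. Local-in-time well-posedness

**Theorem 1.1.** *Let $\sigma=0$. Let $(q_0,h_0)\in H^4(\Omega)\times H^4(\Gamma)$ satisfy $J_0>0$, (1.6) and (1.7). Then there is $T>0$ such that (1.3) has a unique solution on $[0,T]$ with these data, and $\mathcal E(T)\le2\mathcal E(0)$.*

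### 1.6. The vanishing surface tension limit

Let $U_0$ be as in Theorem 1.1. A sequence of data $U_0^\sigma$, with $\sigma\to0$, is *well prepared* if each term satisfies $J_0>0$, (1.6) and (1.7), if $U^\sigma_0\to U_0$ in $H^4\times H^4$, and if $\sup_\sigma\mathcal E^\sigma(0)<\infty$.

**Theorem 1.2.** *For well-prepared data there are $T,C>0$, independent of $\sigma$, such that (1.3) has a unique solution $U^\sigma$ on $[0,T]$ with data $U_0^\sigma$, and $\mathcal E^\sigma(T)\le C$. As $\sigma\to0$, $U^\sigma$ converges in $C^1_tC^0_x\cap C^0_tC^2_x$ on $[0,T]$ to the solution of the classical problem with data $U_0$.*

**Remark 1.3.** These statements differ from the printed ones in three respects, none of which is a restriction.

1. The signs in [HS] are not mutually consistent. The transformed equations there, and the weight $-q_{,2}$ in the energy identities, are ours with $p$ replaced by $-p$, while the Taylor condition is printed as (1.6). We use the stable convention, in which the liquid expands. It is the one in which the same authors quote their result in [HS2].
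2. The condition $\partial_yq_1=0$ on $\Gamma_{\rm top}$ is not listed in [HS]. It is necessary, because $q_t\in C^0H^2$ and $q_y=0$ on $\Gamma_{\rm top}$.
3. A uniform bound on $\mathcal E^\sigma(0)$ is necessary for Theorem 1.2. The proof in [HS] uses the stronger property $\mathcal E^\sigma(0)\to\mathcal E(0)$. In that case our $T$ and $C$ depend only on $U_0$ once $\sigma$ is small.

We do not discuss the three-dimensional variant sketched in [HS, §4].

### 1.7. Prior results

Meirmanov [Me] and Hanzawa [Ha] constructed classical solutions with a loss of derivatives. Solvability without loss in $L^p$-Sobolev spaces is due to Solonnikov and Frolova [SF] and, for two phases, to Prüss, Saal and Simonett [PSS1]. Limits of vanishing surface tension in models with kinetic undercooling were studied in [BD, Tao], and the corresponding limit for the Muskat problem in [FN].

The proof in [HS] regularizes the boundary and the Dirichlet condition. It derives five high-order energy identities, estimates their error terms, and removes the regularization. The identities are then revisited for $\sigma>0$, where existence is quoted from other work.

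The work closest to our method is [PSS2]. It proves maximal $L^p$-regularity, uniformly in $\sigma$, for a linear model with constant coefficients, by means of the $\mathcal H^\infty$-calculus. A $\sigma$-dependent norm like (2.2), and a shift of $\partial_t$ by a large constant, both appear there. The nonlinear limit is not treated in that paper.

Several other ingredients are classical. The outer scheme, in which one subtracts an approximate solution and contracts in anisotropic spaces with zero initial traces, is standard; see [Be, SF, PSS1]. The variable $u$ in (2.9) is Alinhac's good unknown [Al], and it also occurs in the energy of [HS]. The norms depending on $\lambda$ come from [AV]. Adding a boundary term to the $L^2$ product is the usual treatment of a dynamic boundary condition [FGGR]. Our contribution is the way these are combined, through Lemmas 2.3 and 2.6.

### 1.8. Methodology and outline

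Let $(r,\eta)$ be the difference of two states and $u=r-b\,E\eta$. Up to lower-order terms, $u$ solves a heat equation, and on $\Gamma$

$$u=-B\eta,\qquad B\eta=b\eta-\sigma(\beta\eta_x)_x,\qquad \beta>0 .$$

The Taylor condition makes $B$ positive uniformly in $\sigma\ge0$. Eliminating $\eta$ therefore gives a coercive form on $H^1(\Omega)$. This one fact yields the linear estimate, uniqueness and the uniformity in $\sigma$.

Section 2 proves existence and uniqueness for all $\sigma\ge0$ at once. Section 3 deduces Theorem 1.2. The standard facts on function spaces that we use are stated in Appendix B.

## 2. Local well-posedness

Fix $M\ge1$. Throughout this section the data satisfy (1.7) and

$$0\le\sigma\le M,\qquad\mathcal E^\sigma(0)\le M,\qquad J_0\ge1/M\ \text{ in }\Omega,\qquad\partial_yq_0\ge1/M\ \text{ on }\Gamma. \tag{2.1}$$

Unless stated otherwise, $C$ denotes a constant that depends only on $M$.

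### 2.1. The function spaces

For a time interval $I$ let

$$K^s=L^2(I;H^s(\Omega))\cap H^{s/2}(I;L^2(\Omega)),$$

with norm $\|\cdot\|_{(s)}$. The boundary spaces $K^s(\Gamma)$ and $K^s(\Gamma_{\rm top})$, with norm $|\cdot|_{(s)}$, are defined in the same way. By default $I=(-1,T)$ with $0<T\le1$; this makes the constants in Appendix B independent of $T$. Define $X$ and $Y$ by

$$
\begin{gathered}
\|(q,h)\|_X=\|q\|_{(5)}+|h|_{(9/2)}+\sigma|h_{xx}|_{(9/2)}+|h_t|_{(7/2)},\\
Y=K^3\times K^{7/2}(\Gamma)\times K^{9/2}(\Gamma)\times K^{7/2}(\Gamma_{\rm top}).
\end{gathered}\tag{2.2}
$$

Let $\mathring X$ and $\mathring Y$ be the subspaces of functions that vanish for $t<0$.

**Proposition 2.1.** *There are $T,C>0$, depending only on $M$, with the following property. For all data satisfying (1.7) and (2.1), problem (1.3) has a unique solution on $[0,T]$. It is the restriction of some $U\in X$ with $\|U\|_X\le C$ and $J\ge1/(2M)$, and $\mathcal E^\sigma(T)\le C$.*

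We first record some properties of $U\in X$. Since $h\in L^2H^{9/2}\cap H^{11/4}L^2$,

$$\|Eh\|_{(5)}\le C\|U\|_X. \tag{2.3}$$

If $J\ge1/(2M)$, Lemma B.1 then shows that $J,\mathcal A,b,c,F\in K^4$. Fourier series in $x$ give $|h_x|_{(9/2)}\le|h_{xx}|_{(9/2)}$. Also $h_x$ and $h_{xx}$ are bounded. So for any smooth $g$, Lemma B.1(b) gives

$$\sigma|g(h_x)|_{(9/2)}+\sigma|g'(h_x)h_{xx}|_{(9/2)}\le C(M,g,\|U\|_X). \tag{2.4}$$

In particular $\Phi(U)\in Y$, with a bound depending only on $M$ and $\|U\|_X$. Since $q_t$ and $h_t$ lie in $L^2H^3$,

$$\|q(t)-q(t')\|_3+|h(t)-h(t')|_3\le C|t-t'|^{1/2}\|U\|_X. \tag{2.5}$$

Finally, on $I=\mathbb R$ the part of (2.2) involving $h$ is equivalent to the $L^2$ norm of $\rho\,\hat h(\tau,\xi)$, where

$$\rho=m^{7/2}(|\tau|+m\omega),\qquad m=(\nu^2+|\tau|)^{1/2},\qquad\nu=(1+\xi^2)^{1/2},\qquad\omega=1+\sigma\xi^2. \tag{2.6}$$

**Lemma 2.2.** *Let $U\in X$ satisfy $J\ge1/(2M)$, and $\Phi(U)=0$ for $0<t<T$. Then $\mathcal E^\sigma(T)$ is finite and bounded in terms of $M$ and $\|U\|_X$.*

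*Proof.* Since $q\in K^5$ and $v\in K^4$, Lemma B.1(a) controls all the terms in $q$ and $v$ except $\|q_{tt}\|_{C^0L^2}$.

Extend $h$ to $t\in\mathbb R$. Using $m\le\nu+|\tau|^{1/2}$ and $m^2\ge\max(\nu^2,|\tau|)$, we find

$$
\int\frac{\tau^{2j}\nu^{8-4j}}{\rho^2}\,d\tau\le\int\frac{m\,d\tau}{\tau^2+m^2\omega^2}\le\frac{3\pi}{\omega}\quad(j\le2),\qquad
\omega\,\tau^{2j+2}\nu^{6-4j}\le\omega|\tau|m^8\le\rho^2\quad(j\le1).
$$

By Cauchy–Schwarz and density, the first inequality controls $\omega^{1/2}\partial_t^jh$ in $C^0H^{4-2j}$. The second controls $\omega^{1/2}\partial_t^jh_t$ in $L^2H^{3-2j}$. This covers all the terms in $h$.

Now differentiate $q_t=b\psi_t+J^{-1}\operatorname{div}F$ in time. We have $b_t,J_t,F_t\in K^2\subset C^0H^1$ and $\psi_{tt}\in C^0L^2$. Hence $q_{tt}\in C^0L^2$. ∎

### 2.2. The difference identity

For $W=(r,\eta)$ put $\varphi=E\eta$. Given any list of coefficients $P=(J,\mathcal A,b,c,\beta)$, define

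$$
\begin{gathered}
L[P]W=\Big(J(r_t-b\varphi_t)-\operatorname{div}\mathcal F,\quad \eta_t+\mathcal F_2|_\Gamma,\quad r|_\Gamma-\sigma(\beta\eta_x)_x,\quad\mathcal F_2|_{\Gamma_{\rm top}}\Big),\\
\mathcal F=\mathcal A(\nabla r-b\nabla\varphi)+c\nabla^\perp\varphi .
\end{gathered}\tag{2.7}
$$

**Lemma 2.3.** *Let $U,\tilde U$ be two states with $J,\tilde J>0$, and let $W=U-\tilde U$. Then*

$$\Phi(U)-\Phi(\tilde U)=L[J,\mathcal A,\tilde b,\tilde c,\beta]\,W+(\mathcal R,0,0,0), \tag{2.8}$$

*where*

$$\beta=\int_0^1k'(\tilde h_x+s\eta_x)\,ds>0,\qquad \mathcal R=(\tilde q_t-\tilde b\tilde\psi_t)\varphi_y-\psi_t(r_y-\tilde b\varphi_y).$$

*Proof.* Let $z=\nabla r-\tilde b\nabla\varphi$. By (1.2),

$$b-\tilde b=z_2/J,\qquad c-\tilde c=z_1-\psi_x(b-\tilde b).$$

These are the relations (1.2) with $z$ in place of $\nabla q$. Hence $F-\tilde F=\mathcal Az+\tilde c\nabla^\perp\varphi$. Likewise

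$$J(q_t-b\psi_t)-\tilde J(\tilde q_t-\tilde b\tilde\psi_t)=J(r_t-\tilde b\varphi_t)-\psi_tz_2+\varphi_y(\tilde q_t-\tilde b\tilde\psi_t).$$

Finally $k(h_x)-k(\tilde h_x)=\beta\eta_x$. ∎

In terms of $u=r-b\varphi$ and $B\eta=b\eta-\sigma(\beta\eta_x)_x$, the expressions in (2.7) become

$$
\begin{aligned}
&r_t-b\varphi_t=u_t+b_t\varphi,&&\mathcal F=\mathcal A(\nabla u+\varphi\nabla b)+c\nabla^\perp\varphi,\\
&r-\sigma(\beta\eta_x)_x=u+B\eta\ \text{ on }\Gamma,\qquad&&\operatorname{div}(c\nabla^\perp\varphi)=\nabla c\cdot\nabla^\perp\varphi .
\end{aligned}\tag{2.9}
$$

The normal component $(c\nabla^\perp\varphi)_2$ equals $-c\eta_x$ on $\Gamma$ and $0$ on $\Gamma_{\rm top}$.

**Lemma 2.4.** *Let $b,c\in C^1(\Gamma)$ and $\beta\in C^2(\Gamma)$ be real, with $b,\beta>0$. Then $B$ is self-adjoint and invertible, and $\langle B\eta,\eta\rangle\simeq|\eta|_0^2+\sigma|\eta_x|_0^2$. Moreover*

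$$|\eta|_s+\sigma|\eta_{xx}|_s\le C|B\eta|_s\quad(0\le s\le1),\qquad|\operatorname{Re}\langle c\eta_x,B\eta\rangle|\le C\langle B\eta,\eta\rangle. \tag{2.10}$$

*The constants depend only on $M$, on these norms of $b,c,\beta$, and on $\min b$ and $\min\beta$.*

*Proof.* We have $\langle B\eta,\eta\rangle=\int b|\eta|^2+\sigma\beta|\eta_x|^2$. This gives the first assertions and $|\eta|_0+\sqrt\sigma|\eta_x|_0\le C|B\eta|_0$. The case $s=0$ of (2.10) now follows from $\sigma\beta\eta_{xx}=b\eta-\sigma\beta_x\eta_x-B\eta$. The case $s=1$ follows by applying it to

$$B(\eta_x)=(B\eta)_x-b_x\eta+\sigma(\beta_x\eta_x)_x.$$

Interpolation gives the other values of $s$. Lastly, integration by parts gives

$$\operatorname{Re}\langle c\eta_x,B\eta\rangle=\tfrac12\int-(cb)_x|\eta|^2+\sigma(c_x\beta-c\beta_x)|\eta_x|^2. \qquad∎$$

### 2.3. An approximate solution

Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$.

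**Lemma 2.5.** *There is $t_0\in(0,1]$, depending only on $M$, and a state $U^a$ on $I=(-t_0,t_0)$, such that $U^a(0)=U_0$, $J^a\ge1/(2M)$ and*

$$\|U^a\|_X+\|\mathbf 1_{t>0}\,\Phi(U^a)\|_Y\le C.$$

*Proof. Step 1: the height.* By (1.7), on $\Gamma$ we have

$$\sigma h_{0,xx}=\frac{q_0}{k'(h_{0,x})},\qquad \sigma h_{1,xx}=\frac{q_1-\sigma k''(h_{0,x})h_{0,xx}h_{1,x}}{k'(h_{0,x})}.$$

The first identity shows that $|q_0|_{L^\infty(\Gamma)}\le C\sigma$. Also $\sigma|h_0|_5\le C$ by (2.1). The product inequality therefore gives $\sigma|h_{0,xx}|_{7/2}+\sigma|h_{1,xx}|_{3/2}\le C$. Together with (2.1), this yields

$$\sum_\xi(\nu^8\omega+\nu^7\omega^2)|\hat h_0|^2+(\nu^5+\nu^3\omega^2)|\hat h_1|^2+(\nu+\omega)|\hat h_2|^2\le C. \tag{2.11}$$

Define $h^a$ by its Fourier coefficients:

$$\hat h^a(t,\xi)=\sum_{j=0}^2\frac{t^j}{j!}\chi(\mu_jt)\hat h_j(\xi),\qquad\mu_0=\nu\min(\nu,\omega),\quad\mu_1=\nu^2,\quad\mu_2=(\nu+\omega)^2.$$

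Then $\partial_t^jh^a(0)=h_j$ for $j\le2$.

The Fourier transform of $t^j\chi(\mu t)$ is $\mu^{-j-1}$ times a Schwartz function of $\tau/\mu$. Moreover $\rho(\mu s,\xi)\le(1+|s|)^3\rho(\mu,\xi)$. So the $j$-th term contributes at most $C\sum_\xi\mu_j^{-2j-1}\rho(\mu_j,\xi)^2|\hat h_j|^2$ to the squared norm of $h^a$. By (2.6),

$$\rho(\mu_0,\xi)\simeq\nu^{9/2}\omega,\qquad\rho(\mu_1,\xi)\simeq\nu^{9/2}(\nu+\omega),\qquad\rho(\mu_2,\xi)\simeq(\nu+\omega)^{11/2}.$$

The resulting weights are comparable to the three weights in (2.11). Thus $\|(0,h^a)\|_X\le C$. By (2.5) we can choose $t_0$ so that $J^a\ge1/(2M)$ for $|t|\le t_0$.

*Step 2: the temperature.* Extend $q_0$ and $q_1$ to $\mathbb T\times\mathbb R$, and put $q^\sharp=\chi(t(1-\Delta))(q_0+tq_1)$. The same computation gives $\|q^\sharp\|_{(5)}\le C$. The function $f=\Phi_1(q^\sharp,h^a)/J^a$ is bounded in $K^3$, and $f(0)=0$ by the definition of $q_1$.

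This does not imply $\mathbf 1_{t>0}f\in K^3$, because $H^{3/2}$ in time is a borderline case. So we correct $q^\sharp$. Extend $f$ to $\mathbb R\times\mathbb T\times\mathbb R$ and set

$$w^1=(\partial_t+1-\Delta)^{-1}f,\qquad w=w^1-e^{t(\Delta-1)}w^1(0)\quad(t\ge0).$$

By Plancherel, $w^1$ is bounded in $K^5$. Hence $w^1(0)$ is bounded in $H^4$, and $w$ is bounded in $K^5$ on $(0,t_0)$. Extend $w$ to $I$ and let $q^a=q^\sharp-w$.

In $\Omega$ we have $w(0)=w_t(0)=0$. Therefore $q^a(0)=q_0$ and $q^a_t(0)=q_1$. For the same reason $\mathring w=\mathbf 1_{t>0}w$ is bounded in $L^2H^5\cap H^2H^1$, so $\mathring w$ and $\nabla\mathring w$ are bounded in $K^4$. Since $\Phi_1$ is linear in $q$ and $f-w_t=w-\Delta w$,

$$\mathbf 1_{t>0}\Phi_1(U^a)=J^a(\mathring w-\Delta\mathring w)+\psi^a_t\,\mathring w_y+\operatorname{div}(\mathcal A^a\nabla\mathring w).$$

The right side is bounded in $K^3$.

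The three boundary components of $\Phi(U^a)$ vanish at $t=0$ together with their first time derivatives. This follows from the definition of $h_1,h_2$ and from (1.7). Lemma B.1(c) completes the proof. ∎

### 2.4. The linear problem

Let $\varepsilon>0$ be a small number, to be fixed in terms of $M$. From now on $C_*$ denotes a constant that depends on $M$ and $\varepsilon$. The constants $C$ remain independent of $\varepsilon$.

By mollification, choose a smooth time-independent state $U_*=(q_*,h_*)$ with

$$\|q_*-q_0\|_3+|h_*-h_0|_3\le\varepsilon,\qquad\|q_*\|_4+|h_*|_4\le C,$$

and with each higher norm bounded by some $C_*$. Put

$$d(U)=\sup_t\big(\|q(t)-q_*\|_3+|h(t)-h_*|_3\big).$$

For $\varepsilon$ small enough,

$$d(U)\le3\varepsilon\quad\Longrightarrow\quad J\ge\frac1{2M}\ \text{ in }\Omega,\qquad q_y\ge\frac1{2M}\ \text{ on }\Gamma. \tag{2.12}$$

Let $P_*=(J_*,\mathcal A_*,b_*,c_*,\beta_*)$ be the coefficients of $U_*$, with $\beta_*=k'(h_{*,x})$. Their $C^1$ norms and the $C^2$ norm of $\beta_*$ are at most $C$. So Lemma 2.4 applies to the associated operator $B_*$ with constants independent of $\varepsilon$.

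For $\gamma\ge1$, and with $u=r-b_*\varphi$, define

$$
\mathcal LW=\Big(J_*(u_t+\gamma u)-\operatorname{div}(\mathcal A_*\nabla u),\ \ \eta_t+\gamma\eta-c_*\eta_x+(\mathcal A_*\nabla u)_2|_\Gamma,\ \ u|_\Gamma+B_*\eta,\ \ (\mathcal A_*\nabla u)_2|_{\Gamma_{\rm top}}\Big).
$$

By (2.9), this is $L[P_*]$ up to lower-order terms.

**Lemma 2.6.** *There is $\gamma\le C_*$ such that, for $T\le1/C_*$, the operator $\mathcal L:\mathring X\to\mathring Y$ has a linear right inverse $S$ with $\|S\|\le C$.*

*Proof.* We drop the stars on the coefficients. For $\operatorname{Re}\lambda\ge\gamma$ consider

$$
\begin{aligned}
\lambda Ju-\operatorname{div}(\mathcal A\nabla u)&=f\ \text{ in }\Omega,\qquad&\lambda\eta-c\eta_x+(\mathcal A\nabla u)_2&=g_2\ \text{ on }\Gamma,\\
u+B\eta&=g_3\ \text{ on }\Gamma,&(\mathcal A\nabla u)_2&=g_4\ \text{ on }\Gamma_{\rm top}.
\end{aligned}\tag{2.13}
$$

Put $\|u\|_{s,\lambda}=\|u\|_s+|\lambda|^{s/2}\|u\|_0$, and define $|\cdot|_{s,\lambda}$ in the same way. The interpolation and trace inequalities give

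$$|\lambda|^{\theta/2}\|u\|_{s-\theta,\lambda}\le C\|u\|_{s,\lambda}\quad(0\le\theta\le s),\qquad|u|_{s-1/2,\lambda}\le C\|u\|_{s,\lambda}\quad(s\ge1).$$

The first of these also holds on the boundary. Set

$$
\begin{aligned}
\mathcal N_s(u,\eta)&=\|u\|_{s,\lambda}+|\eta|_{s-1/2,\lambda}+\sigma|\eta_{xx}|_{s-1/2,\lambda},\\
\mathcal D&=\|f\|_{3,\lambda}+|g_2|_{7/2,\lambda}+|g_3|_{9/2,\lambda}+|g_4|_{7/2,\lambda}.
\end{aligned}
$$

*Step 1: weak solutions.* The weak form of (2.13) consists of $u+B\eta=g_3$ on $\Gamma$ and

$$\lambda(Ju,\phi)+(\mathcal A\nabla u,\nabla\phi)-\langle\lambda\eta-c\eta_x,\phi\rangle=\ell(\phi)\qquad(\phi\in H^1(\Omega)), \tag{2.14}$$

where $\ell(\phi)=(f,\phi)-\langle g_2,\phi\rangle+\int_{\Gamma_{\rm top}}g_4\bar\phi$. We solve it for any antilinear functional $\ell$ on $H^1(\Omega)$. Let $\|\ell\|'$ be the norm dual to $\|\cdot\|_{1,\lambda}$.

Suppose first that $g_3=0$. Then $\eta=-B^{-1}u$, and the left side of (2.14) is a sesquilinear form $\mathfrak a(u,\phi)$. By (2.10) it is bounded on $H^1(\Omega)$ for each $\lambda$. We have

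$$\mathfrak a(u,u)=\lambda N+(\mathcal A\nabla u,\nabla u)-\Theta,\qquad N=(Ju,u)+\langle B\eta,\eta\rangle,\qquad\Theta=\langle c\eta_x,B\eta\rangle .$$

By (2.10),

$$|\operatorname{Re}\Theta|\le CN,\qquad|\Theta|\le C|\eta|_{1/2}|u|_{1/2}\le C\|u\|_1^2.$$

For $\gamma\ge C+1$, taking real parts gives $\|u\|_1^2\le C|\mathfrak a(u,u)|$. The identity itself then gives $|\lambda|N\le C|\mathfrak a(u,u)|$. Hence

$$\|u\|_{1,\lambda}^2\le C|\mathfrak a(u,u)|,$$

and the Lax–Milgram lemma applies.

For general $g_3$, subtract from $u$ the function with Fourier coefficients $\hat g_3(\xi)e^{-y\sqrt{|\lambda|+\xi^2}}$. Its $\|\cdot\|_{1,\lambda}$ norm is at most $C|g_3|_{1/2,\lambda}$, and the subtraction changes $\ell$ only through the first two terms of (2.14). Estimating $\eta=B^{-1}(g_3-u)$ by (2.10), we obtain a unique weak solution, with

$$\mathcal N_1(u,\eta)\le C\big(\|\ell\|'+|g_3|_{1/2,\lambda}\big). \tag{2.15}$$

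*Step 2: regularity.* For the data of (2.13),

$$\|\ell\|'\le|\lambda|^{-1/2}\|f\|_0+C|\lambda|^{-1/4}(|g_2|_0+|g_4|_0).$$

So (2.15) gives $|\lambda|^2\mathcal N_1(u,\eta)\le C\mathcal D$.

Next, $(\partial_x^4u,\partial_x^4\eta)$ solves the same weak problem with differentiated data, plus commutators. The differentiated data contribute at most $C\mathcal D$ to the right side of (2.15). The commutators are

$$\lambda[\partial_x^4,J]u,\qquad[\partial_x^4,\mathcal A]\nabla u,\qquad[\partial_x^4,c]\eta_x,\qquad[\partial_x^4,B]\eta .$$

They contribute at most $C_*$ times, respectively,

$$|\lambda|^{1/2}\|u\|_3,\qquad\|u\|_4,\qquad|\eta|_{7/2},\qquad|\eta|_{7/2,\lambda}+\sigma|\eta_{xx}|_{7/2,\lambda}.$$

Therefore

$$|\lambda|^2\mathcal N_1(u,\eta)+\mathcal N_1(\partial_x^4u,\partial_x^4\eta)\le C\mathcal D+C_*\mathcal N_4(u,\eta).$$

The left side controls all of $\mathcal N_5$ except the fifth derivatives of $u$ that contain $\partial_y^2$. For these we use the equation

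$$\mathcal A_{22}u_{yy}=\lambda Ju-f-\mathcal A_{11}u_{xx}-2\mathcal A_{12}u_{xy}-(\operatorname{div}\mathcal A)\cdot\nabla u.$$

Apply $\partial_x^{3-j}\partial_y^j$ for $j=0,1,2,3$ in turn. This bounds them by $C\mathcal D+C_*\mathcal N_4+C|\lambda|\|u\|_3$. The last term is absorbed by Young's inequality, since

$$|\lambda|\|u\|_3\le C\|u\|_5^{3/5}\big(|\lambda|^{5/2}\|u\|_0\big)^{2/5}.$$

All these derivatives exist. Indeed, the commutators contain only tangential derivatives of lower order, so we may first use difference quotients in $x$, one order at a time, and then the equation for $u_{yy}$. Thus $\mathcal N_5\le C\mathcal D+C_*\mathcal N_4$.

The second equation of (2.13) and the product inequality give

$$|\lambda||\eta|_{7/2,\lambda}\le C\mathcal D+C\mathcal N_5+C_*\mathcal N_4.$$

Since $\mathcal N_4\le C|\lambda|^{-1/2}\mathcal N_5$, we can fix $\gamma\le C_*$ so large that

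$$\mathcal N_5(u,\eta)+|\lambda||\eta|_{7/2,\lambda}\le C\mathcal D\qquad(\operatorname{Re}\lambda\ge\gamma). \tag{2.16}$$

*Step 3: back to the time variable.* Given $G\in\mathring Y$, extend it by zero to $t<-1$ and by reflection to $t>T$. Take the Fourier transform in $t$ and solve (2.13) with $\lambda=\gamma+i\tau$.

Problem (2.14) is affine in $\lambda$ and uniquely solvable. So its solution operator is holomorphic for $\operatorname{Re}\lambda>\gamma$, and by (2.15) it is polynomially bounded. By the Paley–Wiener theorem, the resulting pair $(u,\eta)$ vanishes for $t<0$.

Now use (2.16), Plancherel's theorem, the inequality $|\lambda|^{s/2}\le C(|\tau|^{s/2}+\gamma^{s/2})$, and (B.2). We get

$$\|(u,\eta)\|_X\le C\|G\|_Y+C_*\|G\|_{L^2}\le(C+C_*T)\|G\|_Y.$$

Put $SG=(u+b_*\varphi,\eta)$. By (2.3) and (B.3),

$$\|b_*\varphi\|_{(5)}\le(C+C_*T^{1/10})\|(u,\eta)\|_X.$$

So $\|S\|\le C$ for $T\le1/C_*$. ∎

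### 2.5. The nonlinear estimate

**Lemma 2.7.** *Let $U,\tilde U\in X$ have norms at most $C_*$, with $d(U),d(\tilde U)\le3\varepsilon$ and $W=U-\tilde U\in\mathring X$. Then*

$$\|\Phi(U)-\Phi(\tilde U)-\mathcal LW\|_Y\le(C\varepsilon+C_*T^{1/10})\|W\|_X .$$

*Proof.* By Lemma 2.3, with $P=(J,\mathcal A,\tilde b,\tilde c,\beta)$, the expression to be estimated is

$$\big(L[P]-L[P_*]\big)W+\Big(\big(L[P_*]-\mathcal L\big)W+(\mathcal R,0,0,0)\Big).$$

*Lower-order terms.* By (2.9), the second summand has two nonzero components:

$$\mathcal R-\gamma J_*u-\operatorname{div}(\varphi\mathcal A_*\nabla b_*)-\nabla c_*\cdot\nabla^\perp\varphi\ \text{ in }\Omega,\qquad\big((\mathcal A_*\nabla b_*)_2-\gamma\big)\eta\ \text{ on }\Gamma.$$

Since $K^3$ is an algebra, its $Y$ norm is at most $C_*(\|r\|_{(4)}+\|\varphi\|_{(4)})$. By (B.2) and (2.3), this is at most $C_*T^{1/10}\|W\|_X$.

*Principal terms.* The differences between the coefficients of $L[P]$ and $L[P_*]$ in $\Omega$ are

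$$J-J_*,\qquad J\tilde b-J_*b_*,\qquad\mathcal A-\mathcal A_*,\qquad\tilde b\mathcal A-b_*\mathcal A_*,\qquad\tilde c-c_*.$$

Each is at most $C\varepsilon$ in $L^\infty$ and at most $C_*$ in $K^4$. They multiply $r_t,\varphi_t\in K^3$ or $\nabla r,\nabla\varphi\in K^4$. So (B.3) gives the required bound in $K^3$ for the time-derivative terms, and in $K^4$ for the difference of the fluxes $\mathcal F$. The latter controls the divergence in $K^3$ and both traces in $K^{7/2}$.

There remains the term $\sigma(\theta\eta_x)_x$, with $\theta=\beta-\beta_*$. Here $|\theta|_\infty+|\theta_x|_\infty\le C\varepsilon$. By (2.4), $\sigma|\theta|_{(9/2)}+\sigma|\theta_x|_{(9/2)}\le C_*$. So (B.1) gives

$$\sigma|\theta\eta_{xx}+\theta_x\eta_x|_{(9/2)}\le C\varepsilon\,\sigma|\eta_{xx}|_{(9/2)}+C_*\big(|\eta_x|_\infty+|\eta_{xx}|_\infty\big).$$

The last bracket is at most $C|\eta|_{(4)}\le CT^{1/10}\|W\|_X$. ∎

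### 2.6. Proof of Proposition 2.1

**Existence.** Put

$$\bar U=U_*+\chi(t/\delta)(U^a-U_*).$$

By (2.5) we can choose $\delta\le t_0$, depending on $M$ and $\varepsilon$, so that $d(\bar U)\le2\varepsilon$. Then $\|\bar U\|_X\le C_*$.

Let $T\le\delta/2$ and $G=\mathbf 1_{t>0}\Phi(\bar U)$. Since $\bar U=U^a$ on $[0,T]$, Lemma 2.5 gives $G\in\mathring Y$ and $\|SG\|_X\le R$, with $R$ depending only on $M$. On the closed ball of radius $2R$ in $\mathring X$, consider the map

$$W\longmapsto S\Big(\mathcal LW-\big[\Phi(\bar U+W)-\Phi(\bar U)\big]-G\Big).$$

For small $T$, (2.5) gives $d(\bar U+W)\le3\varepsilon$ on this ball. By Lemmas 2.6 and 2.7 the map has Lipschitz constant at most $C\varepsilon+C_*T^{1/10}$. Fix first $\varepsilon$ and then $T$ so that this is at most $\frac12$. Both choices depend only on $M$.

The map sends $0$ to $-SG$, so it preserves the ball and has a fixed point $W$. Applying $\mathcal L$ gives

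$$\Phi(\bar U+W)=\Phi(\bar U)-G,$$

which is zero for $0<t<T$. Thus $U=\bar U+W$ solves (1.3), and $U(0)=U_0$. The stated bounds follow from (2.12) and Lemma 2.2.

**Uniqueness.** Let $\tilde U$ be the solution just constructed. Let $U$ be any solution with the same data on $[0,T']$, where $T'\le T$. In this paragraph constants may depend on both solutions.

Use Lemma 2.3, and write $b=\tilde b$, $c=\tilde c$, $u=r-b\varphi$. By (2.12), $b>0$ on $\Gamma$. Since the energies are finite:

- $b,c$ are bounded in $C^1$ and $\beta$ is bounded in $C^2$;
- $J_t$, $\beta_t$, $\psi_t$, $\tilde\psi_t$ and $\tilde q_t$ are bounded;
- $b_t\in L^2(0,T';C(\overline\Omega))$.

Put $Z=\mathcal A(\nabla u+\varphi\nabla b)$. By (2.8) and (2.9),

$$|Ju_t-\operatorname{div}Z|\le C\big(|\nabla u|+|\nabla\varphi|+(1+|b_t|)|\varphi|\big)\quad\text{in }\Omega.$$

On $\Gamma$ we have $Z_2=-(\eta_t-c\eta_x)$ and $u=-B\eta$. On $\Gamma_{\rm top}$ we have $Z_2=0$.

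Let $N=(Ju,u)+\langle B\eta,\eta\rangle$. By Lemma 2.4,

$$\|\varphi\|_0\le CN^{1/2},\qquad\|\varphi\|_1\le C|\eta|_{1/2}\le C\|u\|_1.$$

Multiply $Ju_t-\operatorname{div}Z$ by $u$ and integrate over $\Omega$. The boundary term is $\langle\eta_t-c\eta_x,B\eta\rangle$, so (2.10) gives

$$\frac{dN}{dt}+\frac1C\|u\|_1^2\le C(1+\|b_t\|_\infty)N+CN^{1/2}\|u\|_1 .$$

Since $N(0)=0$, Young's and Gronwall's inequalities give $N\equiv0$. Hence $\eta=0$ and $r=0$. ∎

### 2.7. Proof of Theorem 1.1

The data satisfy (2.1) with $\sigma=0$ for some $M$. Proposition 2.1 gives existence and uniqueness, also on every shorter interval.

As $t\downarrow0$, the $L^2$-in-time terms in (1.4) tend to zero and the $C^0$-in-time terms tend to their initial values. So $\mathcal E(t)\to\mathcal E(0)$, and $\mathcal E(0)>0$ by (1.6). After decreasing $T$ we have $\mathcal E(T)\le2\mathcal E(0)$. ∎

## 3. The vanishing surface tension limit

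*Proof of Theorem 1.2.* The functions $J_0^\sigma$ and $\partial_yq_0^\sigma|_\Gamma$ are positive and converge uniformly to positive limits. So a well-prepared sequence and its limit satisfy (2.1) with a common $M$. Proposition 2.1 gives $T$, the solutions $U^\sigma$ and $U^0$ on $[0,T]$, and the uniform bound.

For $j\le2$, the pair $\partial_t^jU^\sigma$ is bounded in $C^0([0,T];H^{4-2j}\times H^{4-2j})$. By the Arzelà–Ascoli theorem, every subsequence has a further subsequence that converges in

$$C^0\big([0,T];H^{7/2}\times H^{7/2}\big)\cap C^1\big([0,T];H^{3/2}\times H^{3/2}\big)\subset C^0_tC^2_x\cap C^1_tC^0_x .$$

This convergence suffices to pass to the limit in (1.3). So the limit solves the problem with $\sigma=0$ and data $U_0$.

By weak compactness, the limit is the restriction of an element of $X$ (with $\sigma=0$) for which $J\ge1/(2M)$. By Lemma 2.2 it has finite energy, and by uniqueness it equals $U^0$. Hence the whole sequence converges to $U^0$. ∎

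## Appendix A. General initial graphs

Let $h_0\in H^4(\mathbb T)$ be any function with $h_0<1$. The harmonic map $\Psi$ need not be invertible. In that case take a smooth $h_\flat$ close to $h_0$ in $H^4$, and replace $\psi=Eh$ by

$$\psi=(1-y)h_\flat+E(h-h_\flat).$$

Then $J_0=1-h_\flat+\partial_yE(h_0-h_\flat)>0$. The new $\psi$ differs from $Eh$ by a fixed smooth function that vanishes on $\partial\Omega$. In particular $\psi_t=Eh_t$ and $\psi-\tilde\psi=E\eta$ as before. Both theorems and their proofs are unchanged, with constants that also depend on $h_\flat$.

## Appendix B. Auxiliary lemmas

**Lemma B.1.** *The following statements hold. The constants depend on $I$ only through upper and lower bounds for its length. Parts (a) and (b) have the same form on the boundary, except for the trace statement.*

*(a) The maps $\nabla:K^s\to K^{s-1}$ ($s\ge1$), $\partial_t:K^s\to K^{s-2}$ ($s\ge2$) and the trace $K^s\to K^{s-1/2}(\Gamma)$ ($s>\frac12$) are bounded. We have*

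$$K^s\subset H^\theta(I;H^{s-2\theta})\quad(0\le2\theta\le s),\qquad K^s\subset C^0(\bar I;H^{s-1})\quad(s>1),$$

*and $\|w\|_{(\theta s)}\le C\|w\|_{(0)}^{1-\theta}\|w\|_{(s)}^\theta$ for $0\le\theta\le1$. In particular $K^s\subset L^\infty$ for $s>2$, and $K^s(\Gamma)\subset L^\infty$ for $s>\frac32$. A higher-order reflection followed by a cutoff extends functions across an endpoint of $I$, or across $\partial\Omega$, boundedly in all the norms used here at once.*

*(b) For $s>0$,*

$$\|fg\|_{(s)}\le C\big(\|f\|_\infty\|g\|_{(s)}+\|f\|_{(s)}\|g\|_\infty\big). \tag{B.1}$$

*If $f$ takes values in a compact set near which $H$ is smooth, then $\|H(f)\|_{(s)}\le C(1+\|f\|_{(s)})$. Here $C$ depends also on $H$ and on the set.*

*(c) Let $I=(-t_0,t_0)$ and $s\in\{\frac72,\frac92\}$. If $g\in K^s(\Gamma)$ and $g=g_t=0$ at $t=0$, then $|\mathbf 1_{t>0}\,g|_{(s)}\le C|g|_{(s)}$.*

For (a) see [LM, Ch. 1, §§2–4, and Ch. 4, §2]. Part (b) is the pair of Moser inequalities in $H^s$ [Ta, Ch. 13, §10], applied in space for each fixed time and in time for each fixed point. Part (c) is [LM, Ch. 1, §11] for $H^{7/4}$ and $H^{9/4}$, applied to each Fourier coefficient in $x$.

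**Lemma B.2.** *Let $I=(-1,T)$ with $T\le1$, and let $3\le s\le5$. If $w\in K^s$ vanishes for $t<0$, then*

$$\|w\|_{(0)}\le CT\|w\|_{(s)},\qquad\|w\|_\infty+\|w\|_{(s-1/2)}\le CT^{1/10}\|w\|_{(s)}, \tag{B.2}$$

$$\|fw\|_{(s)}\le C\big(\|f\|_\infty+T^{1/10}\|f\|_{(s)}\big)\|w\|_{(s)}. \tag{B.3}$$

*The same holds on the boundary.*

*Proof.* We have $\|w\|_{(0)}\le T\|w_t\|_{(0)}$. Interpolation and the embedding $K^{5/2}\subset L^\infty$ give the rest of (B.2). Inserting (B.2) into (B.1) gives (B.3). ∎
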